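\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}

\begin{document}

\title[]{Logarithmic energy on {\Large $\mathbb{S}^2$} and Gauss's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How is the logarithmic energy of $n$ points on $\mathbb{S}^2$ related to the heat equation? Steinerberger showed that, for every $t>0$ and up to a constant that does not depend on the points, it splits into a short-time heat kernel interaction and the squared $\dot H^{-1}$ norm of the smoothed configuration. We give a one-page proof by applying the divergence theorem on a spherical cap that avoids the singularity. It needs no Green function, no harmonic expansion of the logarithm and no pointwise upper bound on the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}
A classical problem, which is behind the seventh question on Smale's list \cite{smale}, is to determine
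$$ \mathcal{E}_{\log}(n) = \min_{x_1, \dots, x_n \in \mathbb{S}^2} \ \sum_{k \neq \ell} \log \frac{1}{\|x_k - x_{\ell}\|}.$$
Here $\mathbb{S}^2 \subset \mathbb{R}^3$ is the unit sphere, distances are Euclidean and the sum is over ordered pairs. By a theorem of B\'etermin \& Sandier \cite{betermin}, there is a constant $c_{\log}$ with
$$ \mathcal{E}_{\log}(n) = \left( \frac{1}{2} - \log 2 \right) n^2 - \frac{n \log n}{2} + c_{\log} \, n + o(n).$$
Brauchart, Hardin \& Saff \cite{brauchart} predicted its value, $-0.0556\dots$, and a recent preprint \cite{openai} announces a proof of their prediction. Earlier lower bounds were given by Steinerberger \cite{stein}, Lauritsen \cite{laur} (see also Beltr\'an \& Lizarte \cite{lizarte}) and Marzo \cite{marzo}.

The bound in \cite{stein} comes from an exact identity, the main result of that paper, which separates the energy into a local and a global part. The splitting is in the spirit of Ewald summation \cite{ewald}, and regularization by the heat kernel also underlies Elkies' lower bound for Green energies (see Lang \cite[Chapter VI]{lang}). This note gives a simpler proof of the identity.

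\section{Results}
\subsection{The Main Result.} Let $\phi_0, \phi_1, \dots$ be a real orthonormal basis of spherical harmonics for the area measure, with $-\Delta \phi_j = \lambda_j \phi_j$ and $0 = \lambda_0 < \lambda_1 \leq \dots$ As in \cite{stein},
$$ e^{s\Delta} f = \sum_{j \geq 0} e^{-\lambda_j s} \langle f, \phi_j \rangle \phi_j \qquad \mbox{and} \qquad \|f\|_{\dot H^{-1}}^2 = \sum_{j \geq 1} \frac{\langle f, \phi_j \rangle^2}{\lambda_j}.$$

\begin{thm}[Steinerberger \cite{stein}]
Let $t > 0$ and let $x_1, \dots, x_n \in \mathbb{S}^2$ be distinct. Then
$$ X = \frac{1}{2\pi} \sum_{k \neq \ell} \log \frac{1}{\|x_k - x_{\ell}\|} - \int_0^t \sum_{k \neq \ell} \left( e^{s\Delta} \delta_{x_{\ell}} \right)(x_k) \, ds - \left\| e^{(t/2)\Delta} \sum_{k=1}^n \delta_{x_k} \right\|_{\dot H^{-1}}^2$$
depends only on $n$ and $t$. Its value is
$$ X = \frac{n(n-1)}{4\pi} \left( 1 - \log 4 - t \right) - \frac{n}{4\pi} \sum_{m=1}^{\infty} \frac{2m+1}{m(m+1)} e^{-m(m+1)t}.$$
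\end{thm}

The idea is that each of the three terms is a sum of radial pair interactions, and that away from the pole the Laplacians of these interactions cancel. The complement of a disk around the pole is again a disk. Gauss's law on that second disk says that the total interaction exerts no force, so it is constant.

\subsection{Earlier arguments.} The proof in \cite[\S 3]{stein}, which builds on \cite{stein2}, quotes the fact that the logarithm is, up to normalization, the Green function $G$ of the sphere. It writes the Sobolev norm in terms of $G$, differentiates in time using the distributional equation for $G$, and starts the integration from
$$ \lim_{s \rightarrow 0} \int_{\mathbb{S}^2} G(x_k, y) \left( e^{s\Delta} \delta_{x_{\ell}} \right)(y) \, dy = G(x_k, x_{\ell}).$$
Since $G(x_k, \cdot)$ is unbounded, this limit takes more than weak convergence of the heat kernel. A second route, pointed out in \cite{stein}, is the formula $\lambda^{-1} = \int_0^t e^{-\lambda s} ds + \lambda^{-1} e^{-\lambda t}$. It requires the harmonic expansion of the logarithm (see Gustavsson \cite{gust}) and gives an identity of kernels almost everywhere, which must then be extended to every pair of distinct points. Quoting $G = \int_0^{\infty} (e^{s\Delta}\delta_x - 1/(4\pi)) \, ds$ together with the formula for $G$ amounts to quoting the case $t = \infty$ of the identity.

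The proof below needs none of these inputs, because it never examines the singularity. The closest earlier idea is in Beltr\'an, Corral \& Criado del Rey \cite[\S 2]{green}, who find the Green function of a harmonic manifold by integrating the radial Laplacian from the cut locus, and then verify the Dirac mass at the pole. We apply the same classical device to the difference of the kernels, where the second step is unnecessary. Our treatment of antipodal points is an elementary case of the standard argument for decreasing limits of subharmonic functions.

\subsection{Outline.} \S 3.1 lists the textbook facts that we use and \S 3.2 contains the whole proof. \S 3.3 notes that it carries over to the other spaces mentioned in \cite{stein}.

\section{Proof of the Theorem}
\subsection{Preliminary Facts.} For $s, t > 0$, set
$$ p_s(x,y) = \sum_{j \geq 0} e^{-\lambda_j s} \phi_j(x) \phi_j(y) \qquad \mbox{and} \qquad h_t(x,y) = \sum_{j \geq 1} \frac{e^{-\lambda_j t}}{\lambda_j} \phi_j(x) \phi_j(y).$$
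Both series converge with all derivatives. The eigenvalue $m(m+1)$ has a rotation-invariant eigenspace of dimension $2m+1$, so both kernels depend only on the angle between $x$ and $y$. The heat kernel $p_s(x,y) = (e^{s\Delta}\delta_x)(y)$ solves $\partial_s p_s = \Delta p_s$ and is an approximate identity (see \cite[Chapter VI]{chavel}): it is nonnegative, it has integral 1, and its mass outside any fixed neighborhood of $x$ tends to 0 as $s \rightarrow 0$.

\subsection{The identity on $\mathbb{S}^2$.}
\begin{proof}[Proof of the Theorem]
Expanding the square, the Sobolev term equals $\sum_{k, \ell} h_t(x_k, x_{\ell})$. Its $n$ diagonal terms all have the same value. It is therefore enough to fix $x$ and show that
$$ F(y) = \frac{1}{2\pi} \log \frac{1}{\|x-y\|} - \int_0^t p_s(x,y) \, ds - h_t(x,y)$$
is a finite constant on $\mathbb{S}^2 \setminus \{x\}$. For $0 < \varepsilon < t$, define $F_{\varepsilon}$ in the same way with $\int_{\varepsilon}^t$ in place of $\int_0^t$. Then $F_{\varepsilon}$ is smooth on $\mathbb{S}^2 \setminus \{x\}$ and, since $p_s \geq 0$, decreases pointwise to $F \in [-\infty, \infty)$ as $\varepsilon \downarrow 0$. We regard $F$ and $F_{\varepsilon}$ as functions of the angle $\theta \in (0, \pi]$ between $x$ and $y$.

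\smallskip
\emph{1. The Laplacians cancel.} The first term is $L(\theta) = -\frac{1}{2\pi} \log (2 \sin \frac{\theta}{2})$. It satisfies $L' \sin \theta = -(1 + \cos \theta)/(4\pi)$, so $\Delta L = (L' \sin \theta)'/\sin \theta = 1/(4\pi)$ away from $x$. Using the heat equation for the second term and the series for the third,
$$ \Delta F_{\varepsilon} = \frac{1}{4\pi} - \left( p_t - p_{\varepsilon} \right) - \left( \frac{1}{4\pi} - p_t \right) = p_{\varepsilon} \qquad \mbox{on } \mathbb{S}^2 \setminus \{x\}.$$

\smallskip
\emph{2. Gauss's law.} For $0 < \theta < \pi$, let $C_{\theta}$ be the cap of points at angle at least $\theta$ from $x$. It does not contain $x$, so the divergence theorem gives
\begin{equation} \label{gauss}
- 2\pi \sin \theta \cdot F_{\varepsilon}'(\theta) = \int_{C_{\theta}} p_{\varepsilon}(x,y) \, dy.
\end{equation}
The right-hand side lies in $[0,1]$ and tends to 0 with $\varepsilon$. Hence $F_{\varepsilon}$ is nonincreasing in $\theta$ and, by bounded convergence, $F_{\varepsilon}(\alpha) - F_{\varepsilon}(\beta) \rightarrow 0$ for all $\alpha, \beta \in (0, \pi)$. So $F$ takes a single value $c \in [-\infty, \infty)$ on $(0, \pi)$. It takes this value at the antipode too: $F_{\varepsilon}$ is continuous and nonincreasing on $(0,\pi]$, and therefore
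$$ F(\pi) = \inf_{\varepsilon} \inf_{\theta < \pi} F_{\varepsilon}(\theta) = \inf_{\theta < \pi} \inf_{\varepsilon} F_{\varepsilon}(\theta) = c.$$

\smallskip
\emph{3. The constant.} We average $F$ over the sphere. With $w = \sin^2(\theta/2)$, the mean of $L$ is $-\frac{1}{4\pi} \int_0^1 \log(4w) \, dw = (1 - \log 4)/(4\pi)$. The time integral has mean $t/(4\pi)$ by Tonelli's theorem, and $h_t(x, \cdot)$ has mean 0. Thus
$$ c = \frac{1 - \log 4 - t}{4\pi}$$
is finite and $X = n(n-1) c - n \, h_t(x,x)$. Finally, $h_t(x,x)$ is equal to its own average over $x$, which is $\frac{1}{4\pi} \sum_{j \geq 1} e^{-\lambda_j t}/\lambda_j$. This gives the stated value.
\end{proof}

\subsection{Other manifolds.} Let $M$ be $\mathbb{S}^d$, or any compact rank one symmetric space, of dimension at least 2. Write $V$ for its volume and $D$ for its diameter. Its isometry group is transitive on pairs of points at a given distance, so $p_s$ and $h_t$ are again radial. For $0 < \theta < D$, the geodesic sphere of radius $\theta$ is smooth and has area $v(\theta) > 0$.

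The logarithm is now replaced by the Green function $G$. We only use that $G(x, \cdot)$ is radial, integrable with mean 0, and smooth away from $x$, where its Laplacian is $1/V$ (see \cite[\S 2]{green}). Step 1 holds with $V$ in place of $4\pi$. Step 2 holds with $D$ in place of $\pi$ as the largest distance and with $v(\theta)$ in place of $2\pi \sin \theta$ in \eqref{gauss}. Step 3 gives $c = -t/V$. For distinct $x_1, \dots, x_n \in M$ we obtain
\begin{align*}
\sum_{k \neq \ell} G(x_k, x_{\ell}) &- \int_0^t \sum_{k \neq \ell} p_s(x_k, x_{\ell}) \, ds - \left\| e^{(t/2)\Delta} \sum_{k=1}^n \delta_{x_k} \right\|_{\dot H^{-1}}^2 \\
&= - \frac{n(n-1)t}{V} - \frac{n}{V} \sum_{j \geq 1} \frac{e^{-\lambda_j t}}{\lambda_j},
\end{align*}
where the $\lambda_j$ are now the eigenvalues of $-\Delta$ on $M$.

\end{document}
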